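\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Dilation of two commuting Dunford--Schwartz semigroups]{Two commuting, positive Dunford--Schwartz semigroups always have a joint dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dilation, And\^o's theorem, Dunford--Schwartz operator, unitalization, multiparameter Markov process.}
\subjclass[2020]{47A20, 47D07, 60J35.}

\begin{abstract}
We show that any two commuting positive Dunford--Schwartz operators, and any two commuting continuous semigroups of such operators, dilate to a measure preserving action of $\mb{Z}^2$ or $\mb{R}^2$. For this class, And\^o's theorem therefore holds on all $L^p$ spaces at once. The statement fails for three symmetric Markov semigroups on a finite set, and for two quantum channels.
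\end{abstract}

\maketitle

\section{Introduction}

\subsection{The setting and the main theorem}
Let $E$ be a standard Borel space with a $\sigma$-finite measure $\mu$. A \emph{sub-Markov operator} on $(E,\mu)$ is a positive operator $T$ on $L^1(\mu)$ that is contractive for both the $L^1$ norm and the $L^\infty$ norm. Such operators are also called \emph{positive Dunford--Schwartz operators}, and they act contractively on every $L^p(\mu)$. They are exactly the operators
\[
Tf(x)=\int f(y)\,T(x,dy)
\]
given by a kernel with $T(x,E)\leq 1$ and $\mu T\leq\mu$. The kernel is unique $\mu$-almost everywhere. For $h\geq0$ we write $T^*h$ for the density of the measure $(h\mu)T$, so that $T^*1\leq 1$. We call $T$ a \emph{Markov operator} if $T1=T^*1=1$.

Let $\mb{G}$ be $\mb{Z}^d$ or $\mb{R}^d$ with the coordinatewise order. Let $\mb{S}$ be its positive cone, $\mb{N}^d$ or $\mb{R}_+^d$. A \emph{sub-Markov semigroup} over $\mb{S}$ is a family $T=\{T_t\}_{t\in\mb{S}}$ of sub-Markov operators such that
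\begin{enumerate}
\item $T_0$ is the identity, and $T_sT_t=T_{s+t}$ for $s,t\in\mb{S}$;
\item $t\mapsto T_tf$ is norm continuous for each $f\in L^2(\mu)$.
\end{enumerate}
This amounts to $d$ commuting operators, or to $d$ commuting continuous one-parameter semigroups.

\begin{definition}\label{def:dil}
A \emph{dilation} of $T$ is a quadruple $(\Omega,m,J,\theta)$ with the following properties. The pair $(\Omega,m)$ is a $\sigma$-finite measure space, $J\colon L^\infty(\mu)\to L^\infty(m)$ is a normal $*$-homomorphism, and $\theta$ is an action of $\mb{G}$ on $L^\infty(m)$ by $*$-automorphisms. The maps $J$ and $\theta_t$ preserve integrals of nonnegative functions, and $\theta$ is strongly continuous on $L^2(m)$. Finally, with $J_t=\theta_tJ$,
\begin{equation}\label{eq:dil}
\int J_0(g)J_t(f)\,dm=\int g\,T_tf\,d\mu ,\qquad t\in\mb{S},\quad f,g\in L^1\cap L^\infty .
\end{equation}
\end{definition}

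\begin{definition}
A dilation is \emph{strong} if
\begin{equation}\label{eq:strong}
\int F\,J_0(g)J_t(f)\,dm=\int F\,J_0(g\,T_tf)\,dm
\end{equation}
whenever $t\in\mb{S}$ and $F=J_{s_1}(f_1)\cdots J_{s_k}(f_k)$, with $k\geq0$, all $s_i\leq0$, and all functions in $L^1\cap L^\infty$.
\end{definition}

\begin{remark}\label{rem:Lp}
For $1\leq p<\infty$, the map $J$ extends to a positive isometry $L^p(\mu)\to L^p(m)$, and $\theta$ extends to a group of positive isometries of $L^p(m)$. Define $Q$ by $\int (QF)g\,d\mu=\int F\,J(g)\,dm$. Then $Q$ is a positive contraction $L^p(m)\to L^p(\mu)$, and \eqref{eq:dil} reads
\begin{equation}\label{eq:Lp}
T_t=Q\,\theta_t\,J ,\qquad t\in\mb{S}.
\end{equation}
So one dilation serves as an isometric dilation for every $p$. Equation \eqref{eq:strong} is the Markov property with respect to the whole past quadrant; the points $s_i$ need not be comparable with each other. The case $k=0$ of \eqref{eq:strong} is \eqref{eq:dil}. Note that $J$ is not required to be unital.
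\end{remark}

Here is our main theorem.

\begin{theorem}\label{thm:main}
Every sub-Markov semigroup over $\mb{N}^2$ or $\mb{R}_+^2$ has a strong dilation. The space $L^2(m)$ can be taken separable.
\end{theorem}

One cannot add a third parameter, and one cannot pass to noncommutative algebras.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] On a probability space with $25$ points there are commuting conditional expectations $C_1,C_2,C_3$ such that neither of the Markov semigroups
\begin{equation}\label{eq:latin}
T_t=C_1^{t_1}C_2^{t_2}C_3^{t_3}\ \ (t\in\mb{N}^3),\qquad
T_t=e^{\sum_i t_i(C_i-1)}\ \ (t\in\mb{R}_+^3)
\end{equation}
has a dilation. In fact, let $1<p<\infty$ and $p\neq2$. Then neither can be written on $L^p$ as $T_t=QU_tJ$, with $J$ and $Q$ contractions and $U$ a semigroup of isometries of some $L^p$ space.
\item[(b)] There are commuting maps $R,S$ on $M_5(\mb{C})$, each an average of inner automorphisms, with the following property. Let $\cN$ be a von Neumann algebra with a faithful normal tracial state, containing $M_5(\mb{C})$ unitally, and let $Q$ be the trace preserving expectation onto $M_5(\mb{C})$. Then no commuting trace preserving automorphisms $\alpha,\beta$ of $\cN$ satisfy $Q\alpha=R$ and $Q\beta=S$ on $M_5(\mb{C})$.
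\end{enumerate}
\end{theorem}

\subsection{What was known, and what is surprising?}
With one parameter the theory is classical. A Markov operator is dilated by the shift on its path space \cite{Rota}. For a sub-Markov semigroup one uses paths with random times of birth and death \cite{Kuz}. Akcoglu and Sucheston \cite{AS} dilated every positive contraction of $L^p$, and Fendler \cite{Fen} treated semigroups. On Hilbert space two commuting contractions dilate \cite{Ando}, and so do two commuting semigroups \cite{Slo}, while three contractions need not \cite{Par}.

No comparable theorem was available on $L^p$. Ray \cite{Ray} records the existence of a multivariable Akcoglu--Sucheston theorem as unknown, and Fackler and Gl\"uck \cite{FG} ask for commuting dilations as well. The recent paper of Hong, Liu, Ray and Xu \cite{HLRX} reports that there is still no general result for tuples. It constructs joint $N$-dilations for convex combinations of isometries taken from mutually commuting families. Other results concern Schur and Fourier multipliers \cite{Ray}, or give non-isometric dilations under an analyticity assumption \cite{AL}.

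These hypotheses go well beyond commutativity. For instance, let $T$ and $S$ be averages of two mutually commuting families of invertible measure preserving maps. Then $T$ commutes with $S^*$ too. Theorem \ref{thm:main} assumes only $TS=ST$. Together with Theorem \ref{thm:sharp}(a), it settles the problem for positive Dunford--Schwartz operators: \emph{all commuting $d$-tuples dilate if and only if $d\leq2$}, in discrete and in continuous time. Theorem \ref{thm:main} makes no claim about positive operators that are contractive on just one $L^p$ space.

The threshold is the same as on Hilbert space, but the analogy is unreliable. Any number of commuting selfadjoint contractions have a unitary dilation \cite[Section I.9]{SzNF}, yet the operators in Theorem \ref{thm:sharp}(a) are selfadjoint. Each of the two maps in Theorem \ref{thm:sharp}(b) has a trace preserving dilation of its own \cite{Kum,HM}, yet the pair has none.

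Our method comes from Shalit and Skeide \cite{SS}; see also \cite[Section 8]{BS}. They make a commuting family of completely positive maps unital by adjoining one absorbing state. This preserves commutativity, and a corner of any dilation of the enlarged family is a strong dilation of the original one. They use this to carry a counterexample over to unital maps. We use it in the opposite direction, to carry an existence theorem over to operators that lose mass.

Theorem \ref{thm:main} has three further consequences, given in Section \ref{sec:app}:
\begin{enumerate}
\item transference in two variables;
\item the existence of a two-parameter Markov process for every two-parameter transition semigroup;
\item an answer to Dahya's question \cite[Remark 5.2]{Dah} on extending his genericity results to several parameters.
\end{enumerate}

\section{Proof of Theorem \ref{thm:main}}

The proof runs as follows. A measure preserving dilation must account for the defect $1-T1$ and also for the defect $1-T^*1$. So we adjoin two states: one absorbs mass and the other supplies it. A finite supply lasts for a finite time only, so this unitalization lives on a finite grid and is not stationary. We realize it by a random field and cut down to the original state space. Then we let the grid grow, and recover stationarity from a fixed point theorem.

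From now until the end of this section, $d=2$. A \emph{grid} is a product $G=A\times B\subseteq\mb{G}$ of two finite sets. A \emph{Markov system} over $G$ on a standard Borel space consists of probability measures $\nu_z$ ($z\in G$) and probability kernels $P_{z,w}$ ($z\leq w$). We require that $P_{z,z}$ be the identity and that, for $z\leq v\leq w$,
\begin{equation}\label{eq:system}
\nu_zP_{z,w}=\nu_w,\qquad
P_{z,v}P_{v,w}(y,\cdot)=P_{z,w}(y,\cdot)\quad\text{for $\nu_z$-a.e. }y .
\end{equation}
A \emph{realization} of the system is a family of random variables $\{Y_z\}_{z\in G}$ such that $Y_z$ has law $\nu_z$ and
\begin{equation}\label{eq:real}
\mb{E}\big[f(Y_w)\,\big|\,Y_u,\ u\leq z\big]=P_{z,w}f(Y_z)
\end{equation}
for all $z\leq w$ and all bounded Borel $f$.

\begin{proposition}\label{prop:unit}
Let $T$ be a sub-Markov semigroup on $(E,\mu)$ and let $G$ be a grid. Let $\mu_z\leq\mu$, $z\in G$, be finite measures with
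\begin{equation}\label{eq:excessive}
\mu_zT_{w-z}\leq\mu_w ,\qquad z\leq w .
\end{equation}
Then there are a constant $K>0$ and a Markov system over $G$ on $\widetilde E=E\sqcup\{\alpha,\omega\}$ such that
\[
K\nu_z|_E=\mu_z ,\qquad P_{z,w}(x,\cdot)|_E=T_{w-z}(x,\cdot)\quad(x\in E).
\]
\end{proposition}

\begin{proof}
Fix $C>\max_z\mu_z(E)$ and put
\[
a_z=C\cdot\#\{u\in G:u\geq z\},\qquad b_{z,w}=\mu_w-\mu_zT_{w-z}.
\]
Each $b_{z,w}$ is a positive measure, and $b_{z,z}=0$. If $z\leq w$ and $z\neq w$, then $a_z-a_w\geq C\geq b_{z,w}(E)$. Take $K\geq\max_z(a_z+\mu_z(E))$. Then the following are probability measures:
\begin{align*}
\nu_z&=K^{-1}\big[a_z\delta_\alpha+\mu_z+(K-a_z-\mu_z(E))\delta_\omega\big],\\
P_{z,w}(\alpha,\cdot)&=a_z^{-1}\big[a_w\delta_\alpha+b_{z,w}+(a_z-a_w-b_{z,w}(E))\delta_\omega\big],\\
P_{z,w}(x,\cdot)&=T_{w-z}(x,\cdot)+(1-T_{w-z}(x,E))\delta_\omega\qquad(x\in E),\\
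P_{z,w}(\omega,\cdot)&=\delta_\omega .
\end{align*}
The identities \eqref{eq:system} compare probability measures, so it suffices to check them on $E\cup\{\alpha\}$. There,
\[
K\nu_zP_{z,w}=a_w\delta_\alpha+b_{z,w}+\mu_zT_{w-z}=a_w\delta_\alpha+\mu_w ,
\]
which is the first identity. The second is trivial at $\omega$, and at $\mu$-almost every $x\in E$ it is the semigroup law. At $\alpha$ we have, again on $E\cup\{\alpha\}$,
\[
a_z\,P_{z,v}P_{v,w}(\alpha,\cdot)=a_w\delta_\alpha+b_{v,w}+b_{z,v}T_{w-v}=a_w\delta_\alpha+b_{z,w}.
\qedhere
\]
\end{proof}

The state $\omega$ is the commutative form of the state added in \cite[Proposition 2.1]{SS}. The state $\alpha$ is its time reverse, and produces births as in \cite{Kuz}. Neither state remembers in which direction a birth or a death took place. This is why commutativity survives.

The next result is the counterpart of \cite[Theorem 2.2]{SS}. Let $\widehat E=E\sqcup\{\partial\}$. Functions on $E$ are always extended by $0$ to added points, and $X_z$ denotes a coordinate map on a power of $\widehat E$.

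\begin{theorem}\label{thm:corner}
Suppose that the Markov system of Proposition \ref{prop:unit} has a realization. Then there is a finite measure $m$ on $\widehat E^G$ such that $\int f(X_z)\,dm=\int f\,d\mu_z$ and
\begin{equation}\label{eq:markov}
\int F\,g(X_z)f(X_w)\,dm=\int F\,(g\,T_{w-z}f)(X_z)\,dm .
\end{equation}
Here $F=f_1(X_{u_1})\cdots f_k(X_{u_k})$ with $k\geq0$ and $u_i\leq z\leq w$, and $f,g,f_i$ are bounded Borel functions on $E$.
\end{theorem}

\begin{proof}
In the realization, replace both $\alpha$ and $\omega$ by $\partial$. Let $m$ be $K$ times the law of the resulting family. The first identity is $K\nu_z|_E=\mu_z$. Since $f$ and $g$ vanish at $\alpha$ and $\omega$, we have $g\,P_{z,w}f=g\,T_{w-z}f$ on all of $\widetilde E$. So \eqref{eq:markov} follows from \eqref{eq:real}.
\end{proof}

We still need a realization. This is the only step that uses $d=2$. The device in the proof, resampling the middle point of a two-step path given its ends, is not new. It appears for intertwined and commuting Markov chains in \cite{DF,BF}. It is also a commutative relative of the flips used for pairs of completely positive maps in \cite{Bhat,Sol}.

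\begin{lemma}\label{lem:flip}
Every Markov system over a grid has a realization.
\end{lemma}

\begin{proof}
Relabel $G$ as $\{0,\dots,M\}\times\{0,\dots,N\}$, and let $e_1,e_2$ be the unit vectors. A \emph{staircase} is a maximal chain in $G$. For a staircase $\gamma$, let $\lambda_\gamma$ be the law of the Markov chain along $\gamma$ with initial law $\nu_0$ and transitions $P_{z,w}$. Let $\gamma_0$ be the staircase that follows the bottom side of $G$ and then the right side.

Label each unit square of $G$ by its lower left corner $u$, and write $\bar u=u+e_1+e_2$. By \eqref{eq:system} and disintegration, there is a probability kernel $\beta_u$ with
\begin{equation}\label{eq:bridge}
\begin{split}
\nu_u(dx)\,P_{u,u+e_2}(x,dy)&\,P_{u+e_2,\bar u}(y,dx')\\
&=\nu_u(dx)\,P_{u,\bar u}(x,dx')\,\beta_u(x,x';dy).
\end{split}
\end{equation}
Choose a Borel map $\varphi_u$ such that $\varphi_u(x,x',\xi)$ has law $\beta_u(x,x';\cdot)$ when $\xi$ is uniform on $[0,1]$.

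Take $\{Y_z\}_{z\in\gamma_0}$ with law $\lambda_{\gamma_0}$. Take uniform variables $\xi_u$, one for each square, independent of each other and of this chain. Every point off $\gamma_0$ equals $u+e_2$ for exactly one square $u$. Put
\begin{equation}\label{eq:rec}
Y_{u+e_2}=\varphi_u(Y_u,Y_{\bar u},\xi_u).
\end{equation}
This defines every $Y_z$, by induction on $z_2-z_1$.

We claim that, for each staircase $\gamma$, the family $Y|_\gamma$ has law $\lambda_\gamma$ and is a function of $Y|_{\gamma_0}$ and of the $\xi_u$ with $u$ below $\gamma$. We use induction on the number of squares below $\gamma$.

If $\gamma\neq\gamma_0$, then $\gamma$ contains consecutive points $u,\ u+e_2,\ \bar u$. Replacing $u+e_2$ by $u+e_1$ gives a staircase $\gamma'$ with one square fewer below it. By the induction hypothesis, $Y|_{\gamma'}$ has law $\lambda_{\gamma'}$ and is independent of $\xi_u$. By \eqref{eq:system}, deleting $Y_{u+e_1}$ leaves a Markov chain whose transition from $u$ to $\bar u$ is $P_{u,\bar u}$. Given this chain, $Y_{u+e_2}$ has law $\beta_u(Y_u,Y_{\bar u};\cdot)$. Since $Y_u$ has law $\nu_u$, equation \eqref{eq:bridge} shows that $Y|_\gamma$ has law $\lambda_\gamma$. The only new variable used is $\xi_u$. This proves the claim. In particular $Y_z$ has law $\nu_z$.

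Now fix $z\leq w$. Choose a staircase $\gamma$ that follows the bottom side to $(z_1,0)$, rises to $z$, and later passes through $w$. All squares of the rectangle $[0,z]$ lie above $\gamma$. By the claim, the family $\Xi$ of their variables $\xi_u$ is independent of $Y|_\gamma$. Hence the conditional law of $Y_w$, given $\Xi$ and $Y|_{\gamma\cap[0,z]}$, is $P_{z,w}(Y_z,\cdot)$. By \eqref{eq:rec}, every $Y_u$ with $u\leq z$ is a function of $\Xi$ and $Y|_{\gamma\cap[0,z]}$. This gives \eqref{eq:real}.
\end{proof}

\noindent\emph{Completion of the proof of Theorem \ref{thm:main}.}
Split $E$ into countably many Borel sets of finite measure and embed each as a Borel subset of $[0,1]$. After adding a null set, we may assume that $E=\mb{N}\times[0,1]$, and that $\mu$ is finite on the compact open sets $E_n=\{0,\dots,n\}\times[0,1]$. Regard $\widehat E$ as the one-point compactification of $E$.

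Let $\Gamma=\mb{Z}^2$ if $\mb{G}=\mb{Z}^2$, and let $\Gamma=\mb{Q}^2$ if $\mb{G}=\mb{R}^2$. Let $\Omega$ be $\widehat E^\Gamma$ with the constant configuration $\partial$ removed. This space is locally compact and second countable, and the compact open sets $\{X_z\in E_n\}$ cover it. If $f\in C_c(E)$, then $f(X_z)\in C_c(\Omega)$.

\smallskip
\emph{Step 1: a compact convex set of measures.}
Let $\cM$ be the set of Borel measures $m$ on $\Omega$ such that
\[
\int f(X_z)\,dm\leq\int f\,d\mu,\qquad z\in\Gamma,\quad 0\leq f\in C_c(E).
\]
These measures are uniformly bounded on each compact set, so $\cM$ is vaguely compact. Let $\cM_0$ consist of those $m\in\cM$ that satisfy
\begin{equation}\label{eq:marg}
\int f(X_z)\,dm=\int f\,d\mu
\end{equation}
and \eqref{eq:markov}, for all points in $\Gamma$ and all functions in $C_c(E)$.

Each of these conditions is affine and vaguely closed in $\cM$. Only the right side of \eqref{eq:markov} needs an argument, because $\psi=g\,T_{w-z}f$ need not be continuous. For $\psi'\in C_c(E)$ and $m\in\cM$ we have
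\[
\Big|\int F\,(\psi-\psi')(X_z)\,dm\Big|\leq\|F\|_\infty\,\|\psi-\psi'\|_{L^1(\mu)} .
\]
So that side is a uniform limit of continuous functions on $\cM$.

\smallskip
\emph{Step 2: $\cM_0$ is not empty.}
Take grids $G_n$ increasing to $\Gamma$. Fix $n$, and for $z\in G_n$ put
\[
h_z=\min\Big(1,\sum_{u\in G_n,\ u\leq z}T^*_{z-u}1_{E_n}\Big).
\]
Then $h_z$ is integrable and $1_{E_n}\leq h_z\leq1$. For $z\leq w$, positivity and $T_{w-z}^*1\leq1$ give
\[
T^*_{w-z}h_z\leq\min\Big(1,\sum_{u\in G_n,\ u\leq z}T^*_{w-u}1_{E_n}\Big)\leq h_w .
\]
Thus the measures $\mu_z=h_z\mu$ satisfy \eqref{eq:excessive}.

Proposition \ref{prop:unit}, Lemma \ref{lem:flip} and Theorem \ref{thm:corner} now give a measure on $\widehat E^{G_n}$. Set the coordinates outside $G_n$ equal to $\partial$ and restrict to $\Omega$. We obtain $m_n\in\cM$. Any one of the conditions defining $\cM_0$ holds for $m_n$ when $n$ is large. So every cluster point of $\{m_n\}$ lies in $\cM_0$.

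\smallskip
\emph{Step 3: stationarity.}
The shifts $\sigma_t$, $t\in\Gamma$, defined by $X_z\circ\sigma_t=X_{z+t}$, are commuting homeomorphisms of $\Omega$. They map $\cM_0$ to itself. By the Markov--Kakutani theorem they have a common fixed point $m\in\cM_0$. This is a Radon measure on a second countable space, so it is $\sigma$-finite and $L^2(m)$ is separable. Put
\[
Jf=f(X_0),\qquad \theta_tF=F\circ\sigma_t\quad(t\in\Gamma).
\]
By \eqref{eq:marg}, $J$ is a normal $*$-homomorphism that preserves integrals. Every function in $L^1\cap L^\infty$ is the $L^1$ limit of a uniformly bounded sequence in $C_c(E)$. Hence \eqref{eq:markov} yields \eqref{eq:strong} for all times in $\Gamma$. This finishes the discrete case.

\smallskip
\emph{Step 4: real times.}
Let $U_t$, $t\in\mb{Q}^2$, be the unitary induced by $\sigma_t$ on $L^2(m)$. For $s\in\mb{Q}_+^2$ and $f\in C_c(E)$,
\[
\|f(X_s)-f(X_0)\|_2^2=2\operatorname{Re}\int\bar f\,(f-T_sf)\,d\mu ,
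\]
which tends to $0$ as $s\to0$. Write a general $t\in\mb{Q}^2$ as the difference $t^+-t^-$ of its positive and negative parts. By stationarity,
\[
\|f(X_{z+t})-f(X_z)\|_2=\|f(X_{t^+})-f(X_{t^-})\|_2\longrightarrow0\qquad(t\to0).
\]
Hence $U_tF\to F$ for every $F$ in the algebra generated by the functions $f(X_z)$. This algebra is uniformly dense in $C_0(\Omega)$, by the Stone--Weierstrass theorem. It also contains the indicators of all finite unions of the sets $\{X_z\in E_n\}$. It is therefore dense in $L^2(m)$. Consequently $U$ extends to a strongly continuous unitary representation of $\mb{R}^2$.

View $L^\infty(m)$ as a von Neumann algebra on $L^2(m)$, and put $\theta_t(F)=U_tFU_t^*$ for $t\in\mb{R}^2$. This is a strong limit of the operators $\theta_{t'}(F)$ with $t'$ rational, so it belongs to $L^\infty(m)$. Thus $\theta$ is an action by $*$-automorphisms. The same limit shows that $\theta_t(F)=U_tF$ for $F\in L^2\cap L^\infty$. So $\theta_t$ preserves the integral of $|F|^2$ for such $F$, and by normality it preserves the integral of every nonnegative function.

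Finally, both sides of \eqref{eq:strong} are continuous in $(s_1,\dots,s_k,t)$, since all factors are uniformly bounded and $L^2$-continuous. They agree at rational times, hence at all times. \qed

\section{Proof of Theorem \ref{thm:sharp}}

Consider the following Latin square $L$, with rows and columns numbered $0,\dots,4$:
\[
\begin{array}{ccccc}
0&1&2&3&4\\
1&0&3&4&2\\
2&3&4&0&1\\
3&4&1&2&0\\
4&2&0&1&3
\end{array}
\]
Let $\Lambda=\{(r,c,s):L(r,c)=s\}$, with the uniform probability $\mu$. Let $C_1$, $C_2$, $C_3$ be the conditional expectations given $r$, $c$, $s$, respectively. Any two of the three coordinates are independent. So for $i\neq j$ the product $C_iC_j$ is the mean, and the $C_i$ commute.

The next proof is a random version of the classical fact that generalized associativity forces a quasigroup to be isotopic to a group \cite{ABH}. A failure of associativity also lies behind the noncommutative examples of \cite{SS,SS2}.

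\begin{lemma}\label{lem:latin}
Let $T$ be either semigroup in \eqref{eq:latin}. There are no $\Lambda$-valued random variables $\{X_n\}_{n\in\mb{N}^3}$ such that
\begin{equation}\label{eq:two}
\mb{P}(X_n=x,\ X_{n+t}=y)=\mu(x)\,T_t(x,y),\qquad n,t\in\mb{N}^3 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that there are. For integers $l\geq1$ we have $T_{le_i}=C_i+\lambda^l(1-C_i)$, where $\lambda=0$ or $\lambda=1/e$. So a step in direction $i$ almost surely preserves the $i$-th coordinate, and we can write
\[
X_{(i,j,k)}=(r_{jk},c_{ik},s_{ij}).
\]
On a line parallel to an axis, take one of the two coordinates that are not preserved, and the indicator that it has a given value. This indicator has mean $1/5$, and its covariance at distance $l$ is $4\lambda^l/25$. Its averages along the line therefore converge to $1/5$ in $L^2$. So almost surely, on every such line, both of these coordinates take all five values. Fix an outcome with all these properties.

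Let $\pi_c$ be the permutation $r\mapsto L(r,c)$. Then $s_{ij}=\pi_{c_{ik}}(r_{jk})$, so
\[
\pi_{c_{ik}}\pi_{c_{0k}}^{-1}(s_{0j})=s_{ij}.
\]
Since $j\mapsto s_{0j}$ is onto, the permutation $\pi_{c_{ik}}\pi_{c_{0k}}^{-1}$ does not depend on $k$.

Put $\Pi_c=\{\pi_{c'}\pi_c^{-1}:0\leq c'\leq4\}$. Since $i\mapsto c_{ik}$ is onto, the set $\Pi_{c_{0k}}$ does not depend on $k$. Since $k\mapsto c_{0k}$ is onto, all the sets $\Pi_c$ equal one set $\Pi$ of five permutations. The identity
\[
(\pi_{c''}\pi_{c'}^{-1})(\pi_{c'}\pi_c^{-1})=\pi_{c''}\pi_c^{-1}
\]
shows that $\Pi$ is closed under composition. So $\Pi$ is a group of order $5$. But it contains $\pi_1\pi_0^{-1}=(0\,1)(2\,3\,4)$, which has order $6$.
\end{proof}

\noindent\emph{Proof of (a).}
By Remark \ref{rem:Lp} it suffices to prove the assertion about $L^p$. Suppose that $T_t=QU_tJ$, with $U$ acting on $L^p(\Omega,m)$. Since $QJ$ is the identity, $J$ is an isometry.

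Put $h=J1$. Both $h$ and $U_th$ are unit vectors, and $Q$ maps their midpoint to the unit vector $1$. By strict convexity, $U_th=h$. Let $\mb{P}=|h|^pm$, a probability measure on the support of $h$.

For $p\neq2$, an isometry between $L^p$ spaces maps disjointly supported functions to disjointly supported functions \cite{Lam}. Hence the functions $U_tJ1_x$, $x\in\Lambda$, are disjointly supported, and their sum is $h$. So $U_tJf=h\,f(X_t)$ for a random variable $X_t$ with law $\mu$.

For the same reason $U_s(h1_A)=h1_{\sigma_sA}$, where $\sigma_s$ is a $\mb{P}$-preserving endomorphism of the measure algebra. It maps $\{X_t=y\}$ to $\{X_{s+t}=y\}$. Thus the family $\{X_t\}$ is stationary.

Fix $x\in\Lambda$ and consider the two functionals
\[
F\mapsto\int 1_x\,QF\,d\mu,\qquad F\mapsto\int_{\{X_0=x\}}\frac Fh\,d\mb{P}.
\]
Both have norm at most $\mu(x)^{1-1/p}$. Both take the value $\mu(x)$ at $J1_x$, a vector of norm $\mu(x)^{1/p}$. As $L^p$ is smooth, they coincide. Evaluating them at $U_tJ1_y$ gives $\mb{P}(X_0=x,X_t=y)=\mu(x)T_t(x,y)$. Together with stationarity, this contradicts Lemma \ref{lem:latin}. \qed

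\medskip
\noindent\emph{Proof of (b).}
Let $\zeta=e^{2\pi i/5}$ and $Z=\operatorname{diag}(1,\zeta,\dots,\zeta^4)$. Let $W$ be the cyclic shift with $ZW=\zeta WZ$. The unitaries $Z$, $W$ and $W^2$ have the same simple spectrum. Choose unitaries $u,v$ with $uZu^*=W$ and $vZv^*=W^2$. Let $\Delta(a)=\frac15\sum_{k=0}^4Z^kaZ^{-k}$ be the diagonal part of $a$, and put
\[
R(a)=u\Delta(a)u^*,\qquad S(a)=v\Delta(a)v^* .
\]
Both maps take values in the algebra generated by $W$. On that algebra $\Delta=\tau(\cdot)1$, where $\tau$ is the normalized trace. Hence $RS=SR=\tau(\cdot)1$.

Suppose that $\alpha$ and $\beta$ exist. The orthogonal projection $Q$ on $L^2(\cN)$ maps the unit vector $\alpha(Z)$ to the unit vector $W$. So $\alpha(Z)=W$. In the same way $\beta(Z)=W^2$. The automorphism $\gamma=\alpha^{-1}\beta$ commutes with $\alpha$, and therefore
\[
\gamma(Z)=Z^2,\qquad \gamma(W)=\alpha\gamma(Z)=W^2 .
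\]
Applying $\gamma$ to $ZW=\zeta WZ$ gives $Z^2W^2=\zeta W^2Z^2$. But $Z^2W^2=\zeta^4W^2Z^2$, a contradiction. \qed

\section{Three consequences}\label{sec:app}

The first consequence includes the two-variable Matsaev inequality of \cite{Ray} for sub-Markov pairs.

\begin{corollary}
Let $T$ be a sub-Markov semigroup over $\mb{S}=\mb{N}^2$ or $\mb{R}_+^2$, and let $1<p<\infty$.
\begin{enumerate}
\item For $k\in L^1(\mb{S})$, the norm of $\int_{\mb{S}}k(t)T_t\,dt$ on $L^p(\mu)$ is at most the norm of convolution by $k$ on $L^p(\mb{G})$.
\item If $\mb{S}=\mb{N}^2$ and $f\in L^p(\mu)$, then $\frac1N\sum_{n=1}^NT_{(n,n^2)}f$ converges almost everywhere.
\end{enumerate}
\end{corollary}

\begin{proof}
The Coifman--Weiss transference theorem \cite{CW} gives the bound in (1) for every strongly continuous representation of $\mb{G}$ by isometries of an $L^p$ space. Apply it to $\theta$ and use \eqref{eq:Lp}.

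For a measure preserving action of $\mb{Z}^2$ on a $\sigma$-finite space, the averages in (2) converge almost everywhere and are dominated by an $L^p$ function \cite{MT}. Apply this to the shifts $\sigma_t$ and to $Jf$. The positive operator $Q$ preserves dominated almost everywhere convergence.
\end{proof}

The theory of multiparameter Markov processes usually starts from a process and derives its semigroup; see \cite[Chapter 11]{Kho}. With two parameters one can also go in the other direction. We assert only the Markov property here, and neither path regularity nor commutation of the filtration.

\begin{corollary}\label{cor:process}
Let $\{P_t\}_{t\in\mb{R}_+^2}$ be probability kernels on a standard Borel space $E$, with $P_0$ the identity and $P_sP_t=P_{s+t}$. For every probability measure $\nu$ on $E$ there is a process $\{X_t\}_{t\in\mb{R}_+^2}$ such that $X_0$ has law $\nu$ and
\[
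\mb{E}\big[f(X_{s+t})\,\big|\,X_u,\ u\leq s\big]=P_tf(X_s)
\]
for all $s,t$ and all bounded Borel $f$. Over $\mb{R}_+^3$ this is false, even for a continuous symmetric semigroup on a finite set.
\end{corollary}

\begin{proof}
Give $E$ a compact metrizable topology with the same Borel sets. The Baire probability measures on $E^{\mb{R}_+^2}$ with marginals $\nu P_t$ form a weak$^*$ compact set. Consider the conditions
\[
\int Ff(X_{s+t})=\int F\,P_tf(X_s),
\]
where $f\in C(E)$, and $F$ is a continuous function of finitely many coordinates $u\leq s$. Each is closed in this compact set, as in Step 1 above.

Finitely many of the conditions involve only the points of one grid. Lemma \ref{lem:flip} satisfies them, and the remaining coordinates can be chosen independently. By compactness, one measure satisfies all of them. A monotone class argument gives the Markov property. The last assertion follows from Lemma \ref{lem:latin}.
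\end{proof}

Finally, let $\cS_d$ be the set of Markov semigroups over $\mb{R}_+^d$ on $[0,1]$ with Lebesgue measure. Give it the topology of weak operator convergence on $L^2$, uniformly on compact sets of times. Call $T\in\cS_d$ a \emph{flow} if every $T_t$ is an automorphism of $L^\infty[0,1]$. Dahya \cite{Dah} proved that the generic one-parameter semigroup is a flow, and asked about several parameters.

\begin{corollary}
The flows form a dense $G_\delta$ in $\cS_2$. For $d\geq3$ they are nowhere dense in $\cS_d$.
\end{corollary}

\begin{proof}
We begin with an observation. Let $T\in\cS_d$, and let $T'$ be a Markov semigroup on a probability space $\Omega$ with separable $L^2$. Suppose that $T_t=J^*T'_tJ$ for a unital, integral preserving $*$-homomorphism $J\colon L^\infty[0,1]\to L^\infty(\Omega)$. Then $T$ is a limit of isomorphic copies of $T'$.

Indeed, $\Omega$ is nonatomic. So there is an integral preserving isomorphism $\Phi_n\colon L^\infty[0,1]\to L^\infty(\Omega)$ that agrees with $J$ on the dyadic step functions of order $n$. On these functions, $\Phi_n^{-1}T_t'\Phi_n$ and $T_t$ have the same matrix coefficients for all $t$. Hence $\Phi_n^{-1}T'\Phi_n\to T$.

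Let $d=2$, and take a dilation of $T$ from Theorem \ref{thm:main}. By \eqref{eq:dil} with $f=g=1$, the indicator $J(1)$ is $\theta$-invariant. Apply the observation to the restriction of $\theta$ to its support. This shows that the flows are dense.

A unitary Markov operator is an automorphism, so $T$ is a flow exactly when $T_{e_1}$ and $T_{e_2}$ are unitary. This is the intersection of the open conditions
\[
\|T_{e_i}f\|_2>\|f\|_2-1/n,\qquad \|T_{e_i}^*f\|_2>\|f\|_2-1/n,
\]
with $n\geq1$ and $f$ in a countable dense set. So the flows form a $G_\delta$.

Let $d\geq3$. Let $T^\Lambda$ be the continuous semigroup in \eqref{eq:latin}, with any further parameters acting trivially. By the observation, every $T\in\cS_d$ is a limit of copies of $T\otimes T^\Lambda$. It remains to see that no such copy is a limit of flows.

Suppose that one is. Let the approximating flows act on the $\Lambda$-coordinate of the copy. Each of them defines a probability measure on the compact space $\Lambda^{\mb{N}^3}$. A cluster point of these measures satisfies \eqref{eq:two}, contrary to Lemma \ref{lem:latin}.
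\end{proof}

\section{Open problems}

We end with some questions that our methods do not answer.
\begin{enumerate}
\item Condition \eqref{eq:strong} involves one future time. \emph{Over $\mb{R}_+^2$, can the whole future quadrant be made conditionally independent of the past quadrant, given the present?}

\item Corollary \ref{cor:process} says nothing about paths. \emph{Which two-parameter Feller semigroups have a Markov process with right continuous paths?}

\item Theorem \ref{thm:sharp}(b) concerns discrete time. \emph{Do two commuting, continuous, trace symmetric quantum Markov semigroups on a matrix algebra have a joint trace preserving dilation?}

\item \emph{How few points can a probability space have and still carry three commuting Markov operators without a dilation?}
\end{enumerate}

\end{document}
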